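\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\newcommand\W{\mathcal{W}}
\newcommand\Rev{\mathcal{R}}
\newcommand\tM{\widetilde M}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}

\title{Chaos at Almost Every Energy in Central Mass Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar motion of a star under the simultaneous attraction of an elliptical galaxy and of a central point mass. For an explicit class of analytic galactic potentials we prove that, outside a proper analytic set of values of the energy and of the mass, the flow has positive topological entropy and no analytic first integral. No parameter is assumed to be small or large. In particular, a harmonic core with any frequency ratio strictly between the integrable values $1$ and $2$ is chaotic at each positive energy, for all but finitely many central masses. The class also contains the logarithmic potentials with flattening $1/\sqrt2\le q<1$. The proof rests on a hidden convexity of the regularised Hamiltonian, which yields heteroclinic and free-fall orbits for all values of the parameters.
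\end{abstract}

\maketitle

\section{Introduction and description of the model}\label{sec:intro}

Newton's attraction and Hooke's force both generate integrable motions, and the latter does so even when its frequencies depend on the direction. Their sum is the simplest description of the force acting on a star in the core of an elliptical galaxy which hosts a black hole. Since the work of Gerhard and Binney \cite{GB}, the black hole has been regarded as a main source of chaos in such galaxies. The evidence is largely numerical: see in particular the study of Lyapunov exponents by Delis, Efthymiopoulos and Kalapotharakos \cite{DEK}.

To make the model of \cite{DEK} accessible to rigorous analysis, De Blasi and Terracini \cite{DT1,DT2} let the two forces act in complementary regions, joined by a refraction law (see also the survey \cite{DeB}). In \cite{DT1} they determined the linear stability of the homothetic collision orbits, found free-fall periodic orbits, and observed chaotic motions numerically even for very small departures from radial symmetry. Symbolic dynamics was later constructed at high inner energies, both for this refraction billiard \cite{BDT} and for reflective Kepler billiards \cite{BBDT}.

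Less is known when the two forces are superimposed. The shadowing theorem of Bolotin and MacKay \cite{BM} gives chaotic motions for sufficiently small central masses. The harmonic case is also the planar generalised van der Waals problem of atomic physics. It is integrable when the ratio of the frequencies is $1$ or $2$, and otherwise it has been studied numerically \cite{GL} and by averaging \cite{GLV}. Differential Galois theory \cite{MR} provides obstructions to complex meromorphic integrals, but these do not imply chaos on a given real energy level. To our knowledge, positive entropy has not been proved away from the limit of small masses.

In this paper we treat the superimposed model without any perturbative assumption. The star moves in the plane $z=(x,y)$, $r=|z|$, on the level $H=\E$ of
\begin{equation}\label{H}
H=\frac12|\dot z|^2+W(z)-\frac{\mu}{r},\qquad \mu>0 .
\end{equation}
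The galactic potential $W$ is real-analytic in a disc $\{r<R\}$, $0<R\le\infty$, is even in $x$ and in $y$, and $W(0)=0$. Hence $V=rW$ is an analytic function of the variables $(r,y)$ on $\{|y|\le r<R\}$.

\begin{defn}\label{def:flat}
The potential $W$ is \textbf{moderately flattened} if $x\,\partial_xW\ge0$ and, for $|y|<r<R$,
\begin{equation}\label{flat}
\text{the Hessian of }V(r,y)\text{ is positive definite},\qquad V_{yy}<V_{rr}.
\end{equation}
\end{defn}

Both conditions in \eqref{flat} have an integrable limit case. The Hessian degenerates for spherical galaxies. The equality $V_{yy}=V_{rr}$ describes the potentials separable in parabolic coordinates, such as those of Sridhar and Touma \cite{ST}. Under \eqref{flat} the $x$-axis is the major axis of the galaxy. We consider all the parameters for which the Hill's region is relatively compact in the disc:
\[
\Lambda=\Big\{(\E,\mu)\in\R\times(0,\infty)\ \Big|\ \E<W(\rho,0)-\frac\mu\rho\ \text{ for some }\rho\in(0,R)\Big\}.
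\]
This set is open and connected. It is the whole half-plane if $R=\infty$ and $W\to\infty$ at infinity.

We say that the system is \emph{chaotic} at $(\E,\mu)$ if the level $H=\E$ contains a compact invariant set, free of collisions, on which the flow has positive topological entropy, and moreover every real-analytic first integral on that level is constant.

\begin{thm}\label{thm:main}
Let $W$ be moderately flattened. There is a closed real-analytic subset $Z\subset\Lambda$, nowhere dense and of measure zero, such that the system \eqref{H} is chaotic at every $(\E,\mu)\in\Lambda\setminus Z$.

Moreover, if $\E>0$ and $\{\mu\mid(\E,\mu)\in\Lambda\}=(0,\mu_\E)$, then the set $\{\mu\mid(\E,\mu)\in Z\}$ has no accumulation point in $[0,\mu_\E)$.
\end{thm}

For a harmonic core, Definition \ref{def:flat} selects the entire range between the two integrable cases.

\begin{cor}\label{cor:harm}
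Let $W=\frac12(\omega_1^2x^2+\omega_2^2y^2)$ with $0<\omega_1<\omega_2<2\omega_1$.
\begin{itemize}
\item For every $\E>0$, the system is chaotic for all but finitely many $\mu>0$.
\item For every $\mu>0$, it is chaotic for all $\E\in\R$, except possibly for finitely many values or for a sequence tending to $-\infty$.
\end{itemize}
\end{cor}

The principal planes of a triaxial harmonic core are invariant. The statement on entropy therefore holds in space too, as soon as two of the three frequencies have ratio in $(1,2)$. The theorem also covers the logarithmic model throughout the range of flattenings for which its axisymmetric density is nonnegative \cite{BT}.

\begin{cor}\label{cor:log}
Let $W=\frac12\log(1+x^2+y^2/q^2)$ with $1/\sqrt2\le q<1$. For every $\E>0$ the system is chaotic for all $\mu>0$, except possibly for finitely many values or for a sequence tending to $+\infty$.
\end{cor}

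The chaotic motions are organised by the two homothetic ejection-collision orbits on the major axis, which become periodic after Levi-Civita regularisation. The next result describes this structure and has no exceptional parameters. Its first and third statements answer, for the superimposed model, the two questions studied in \cite{DT1}.

\begin{thm}\label{thm:all}
Let $W$ be moderately flattened. For every $(\E,\mu)\in\Lambda$:
\begin{itemize}
\item[(i)] the two homothetic orbits on the major axis are hyperbolic;
\item[(ii)] they are joined by heteroclinic orbits in both directions;
\item[(iii)] for every large $n$ there is a collision-free periodic brake orbit which, between its two rest points, crosses the positive $y$-axis $n$ times and the negative one $n+1$ times.
\end{itemize}
\end{thm}

The main observation is that, in suitable polar variables, the regularised Hamiltonian is \emph{convex in the actions}. Orbits with prescribed numbers of oscillations can then be found by minimisation. The procedure is a dual version of Nehari's method \cite{Ne}, and the homothetic orbits play the role of the minimal closed geodesics in the theory of Morse, Aubry and Mather \cite{Ba}. It shows that the separatrices always meet, so that they either cross or coincide. Coincidence is an analytic condition on the parameters, and a comparison of actions excludes it as $\mu\to0$. We never have to measure the splitting, which is expected to be exponentially small near the integrable cases.

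Propagating a splitting by analyticity is a known device: it was used by Xia \cite{Xia} in the restricted three-body problem, and \cite{FS} contains a related principle for twist maps. For a different variational route to topological crossings at almost every parameter value, see \cite{PT}. Our results leave three questions open: whether $Z$ is empty, what happens for frequency ratios larger than $2$, and whether the chaotic orbits fill a set of positive measure.

The plan of the paper is the following. In \S\ref{sec:prel} we regularise the problem, and in \S\ref{sec:stab} we study the homothetic orbits. The variational construction is carried out in \S\ref{sec:var}. The separatrices are analysed in \S\ref{sec:split}, where the proofs of the two theorems are completed. The corollaries are derived in \S\ref{sec:ex}, and Appendix \ref{app} contains the passage from a crossing to symbolic dynamics.

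\section{Preliminaries and notations}\label{sec:prel}

From now on $W$ is moderately flattened, $(\E,\mu)\in\Lambda$, and $\rho$ is as in the definition of $\Lambda$.

\subsection{Levi-Civita regularisation}
Set
\[
x=\xi\eta,\qquad y=\frac{\xi^2-\eta^2}{2},\qquad dt=2r\,d\tau,\qquad u=\xi^2,\qquad v=\eta^2,
\]
so that $2r=u+v$ and $2y=u-v$, and write $'=d/d\tau$. Define $U(u,v)=2V(r,y)$. The motion takes place on the level $M=\{K=2\mu\}$ of
\[
K=\frac12(\xi'^2+\eta'^2)+U(u,v)-\E(u+v),
\]
and its equations are
\begin{equation}\label{eq}
\xi''=-2(U_u-\E)\,\xi,\qquad \eta''=-2(U_v-\E)\,\eta .
\end{equation}

The function $U$ is analytic and symmetric, and it vanishes at the origin together with its gradient. Condition \eqref{flat} reads
\begin{equation}\label{U}
D^2U\text{ is positive definite},\qquad U_{uv}>0,\qquad\text{for }u,v>0 .
\end{equation}
It follows that $U_u,U_v\ge0$. Moreover $U$ is strictly convex up to the axes, because $U(u,0)\ge U(u/2,u/2)>0$ for $u>0$, so that the analytic function $U(\cdot,0)$ is not affine. Since $V$ is strictly convex and even in $y$,
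\begin{equation}\label{mono}
\partial_xW(x,0)>0\ \text{ for }x>0,\qquad W(x,y)>W(r,0)\ \text{ for }y\ne0 .
\end{equation}
Hence
\begin{equation}\label{hill}
U(u,v)-\E(u+v)>2\mu\qquad\text{if }u+v\ge2\rho ,
\end{equation}
and on $M$ the point $(u,v)$ stays in the triangle $\T=\{u,v\ge0,\ u+v\le2\rho\}$. By convexity, $U-\E(u+v)$ has positive radial derivative where it equals $2\mu$. Thus $M$ is an analytic three-sphere without equilibria.

The only orbits on which $y$ vanishes for an interval of time are the homothetic orbits $\gamma_\pm$ on the major axis. They are given by $\xi=\pm\eta=\zeta(\tau)$, where $\zeta(0)=0<\zeta'(0)$ and
\[
\frac12\zeta'^2+f(\zeta^2)-\E\zeta^2=\mu,\qquad f(u)=\frac12U(u,u).
\]
We denote by $T$ the first positive zero of $\zeta$. The homothetic orbits on the minor axis are the periodic orbits $\xi\equiv0$ and $\eta\equiv0$, and $M^\circ$ is their complement in $M$.

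\subsection{Angular variables and symmetries}
On $M^\circ$ we use the canonical polar variables
\begin{equation}\label{polar}
(\xi,\xi')=\sqrt{2I}\,(\sin\theta,\cos\theta),\qquad(\eta,\eta')=\sqrt{2J}\,(\sin\ph,\cos\ph).
\end{equation}
Then
\[
K=I\cos^2\theta+J\cos^2\ph+U(u,v)-\E(u+v),\qquad u=2I\sin^2\theta,\quad v=2J\sin^2\ph ,
\]
which is a convex function of $(I,J)$. The angles satisfy
\begin{equation}\label{control}
\theta'=\cos^2\theta+2(\alpha-\E)\sin^2\theta,\qquad \ph'=\cos^2\ph+2(\beta-\E)\sin^2\ph ,
\end{equation}
with $(\alpha,\beta)=\nabla U(u,v)$. Since $I\theta'=\xi'^2-\frac12(\xi\xi')'$, along any arc of orbit
\begin{equation}\label{action}
\int I\,d\theta+J\,d\ph=\int|\dot z|^2dt-\big[z\cdot\dot z\big].
\end{equation}

Let $I_0(\theta)>0$ be the solution of
\begin{equation}\label{I0}
I_0\cos^2\theta+f(u_0)-\E u_0=\mu,\qquad u_0=2I_0\sin^2\theta<\rho .
\end{equation}
By \eqref{hill} and convexity it exists, is unique, and is a simple root. It is analytic, even and $\pi$-periodic. On $\gamma_\pm$ we have $I=J=I_0(\theta)$ and $\theta'>0$. We put
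\[
A(\mu)=2\int_0^\pi I_0(\theta)\,d\theta ,
\]
which by \eqref{action} is the value of $\int|\dot z|^2dt$ along $\gamma_\pm$ between two collisions.

Let $\tM$ be the covering of $M^\circ$ on which $(\theta,\ph)\in\R^2$, and set $\psi=\theta-\ph$. The lifts of $\gamma_\pm$ are orbits $\gamma_k$, $k\in\Z$, which run along the lines $\psi=k\pi$. An orbit going from $\gamma_j$ to $\gamma_{j+k}$ is said to have \emph{slip} $k$. The flow on $\tM$ commutes with the translations of $(\theta,\ph)$ by $\pi\Z^2$ and with the exchange $(\theta,I)\leftrightarrow(\ph,J)$. It is reversed by
\[
\Rev(\theta,\ph,I,J)=(\pi-\theta,-\ph,I,J),
\]
which interchanges $\gamma_0$ and $\gamma_1$. In the quotient $\overline M=\tM/\pi\Z^2$ all the $\gamma_k$ become a single orbit $\bar\gamma$, of period $T$.

\begin{lemma}\label{lem:exit}
The angles $\theta$ and $\ph$ can cross $\pi\Z$ only upwards. If $j,k\in\Z$, every orbit starting in $\{\theta<j\pi,\ \ph<k\pi\}\subset\tM$ leaves this region once and for all, and its exit point depends continuously on the starting point.
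\end{lemma}

\begin{proof}
By \eqref{control}, an angle lying in $\pi\Z$ has derivative $1$. Along every orbit $t\to\infty$ as $\tau\to\infty$, because $M$ is compact and $r$ never vanishes on an interval. As long as $x\ne0$,
\[
\ddot x=-\Big(\frac{\partial_xW}{x}+\frac\mu{r^3}\Big)x ,
\]
and the coefficient in brackets is at least $\mu/\rho^3$. So $x=\xi\eta$ vanishes at arbitrarily large times, and one of the two angles tends to $+\infty$. The exit point is continuous because the flow points strictly outwards along the whole boundary, corner included.
\end{proof}

\section{Stability analysis of the homothetic orbits}\label{sec:stab}

\begin{prop}\label{prop:hyp}
The orbit $\bar\gamma$ is hyperbolic, with positive multipliers. In particular, Theorem \ref{thm:all}(i) holds.
\end{prop}

\begin{proof}
The transverse variations $\delta\xi=-\delta\eta=w$ along $\gamma_+$ solve $w''+Q w=0$, while $\zeta''+Q_1\zeta=0$ and $(\zeta')''+Q_2\zeta'=0$. Here
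\[
Q_1=2(U_u-\E),\qquad Q=Q_1+4\zeta^2(U_{uu}-U_{uv}),\qquad Q_2=Q_1+4\zeta^2(U_{uu}+U_{uv}),
\]
all evaluated at $(\zeta^2,\zeta^2)$. These functions are even and $T$-periodic, and \eqref{U} gives $Q_1<Q<Q_2$ on $(0,T)$. Note that $\zeta'>0$ on $[0,T/2)$ and $\zeta'(T/2)=\zeta''(0)=0$.

Let $w_1,w_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. If $w_1$ had a first zero $\tau_0\in(0,T/2]$, we would obtain
\[
0\ge w_1'(\tau_0)\zeta'(\tau_0)=\int_0^{\tau_0}(Q_2-Q)\,w_1\zeta'>0 .
\]
Thus $w_1>0$ on $[0,T/2]$, and $w_2>0$ on $(0,T/2]$ by Sturm's separation theorem. Consequently
\[
w_2'(T/2)\,\zeta(T/2)=-\int_0^{T/2}(Q-Q_1)\,w_2\zeta<0 .
\]
For an even Hill's equation, the trace of the monodromy matrix is $4w_1(T/2)w_2'(T/2)-2$ (see \cite[Ch.~1]{MW}). It is therefore smaller than $-2$. The orbit $\bar\gamma$ closes through the identification $(\xi,\eta)\mapsto(-\xi,-\eta)$, which changes the sign of $w$. So its own trace is larger than $2$.
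\end{proof}

\section{Existence of brake and heteroclinic orbits: a variational approach}\label{sec:var}

\subsection{The dual functional}
Fix $\kappa>2|\E|$ such that $\nabla U(\T)\subset[0,\kappa]^2$. A \emph{controlled path} is a solution $(\theta,\ph)$ of \eqref{control} for an arbitrary measurable control $(\alpha,\beta)$ with values in $[0,\kappa]^2$. Its \emph{cost} is $\int(G(\alpha,\beta)+2\mu)\,d\tau$, where
\begin{equation}\label{G}
G(\alpha,\beta)=\max_{(u,v)\in\T}\big(\alpha u+\beta v-U(u,v)\big).
\end{equation}
The function $G$ is convex and nonnegative. The maximum point in \eqref{G} is unique, and hence depends continuously on $(\alpha,\beta)$. Subtracting an exact differential from the cost, we define the \emph{excess}
\[
\ell=G(\alpha,\beta)+2\mu-I_0(\theta)\,\theta'-I_0(\ph)\,\ph' .
\]

\begin{lemma}\label{lem:cal}
\begin{itemize}
\item[(i)] One has $\ell\ge0$. For every $\eps>0$ there is $c>0$ such that $\ell\ge c$ whenever the maximum point in \eqref{G} satisfies $|u-v|\ge\eps$.
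\item[(ii)] Every orbit in $\tM$ is a controlled path, whose maximum point is $(\xi^2,\eta^2)$. Along it $\ell\,d\tau$ coincides with the form
\[
\vartheta=(I-I_0(\theta))\,d\theta+(J-I_0(\ph))\,d\ph .
\]
In particular $\ell=0$ along every $\gamma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_0=2I_0(\theta)\sin^2\theta$ and $v_0=2I_0(\ph)\sin^2\ph$, so that $(u_0,v_0)\in\T$. By \eqref{control} and \eqref{I0}, $I_0(\theta)\theta'=\mu-f(u_0)+\alpha u_0$, and similarly for $\ph$. Therefore
\[
\ell=\big[G(\alpha,\beta)-\alpha u_0-\beta v_0+U(u_0,v_0)\big]+\big[f(u_0)+f(v_0)-U(u_0,v_0)\big].
\]
The first bracket is nonnegative, and vanishes only if $(u_0,v_0)$ is the maximum point $(u,v)$. The second equals $\frac12\int_{u_0}^{v_0}\!\int_{u_0}^{v_0}U_{uv}$, so it is nonnegative and vanishes only if $u_0=v_0$. Thus $\ell=0$ implies $u=v$. Since $\ell$ is a continuous function of $(\theta,\ph,\alpha,\beta)$, periodic in the angles, (i) follows by compactness.

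Along an orbit the control is $\nabla U(\xi^2,\eta^2)$, so the maximum point is $(\xi^2,\eta^2)$ by convexity. Using $K=2\mu$ we find $I\theta'+J\ph'=2\mu+\alpha u+\beta v-U=2\mu+G$, which is (ii).
\end{proof}

Define
\begin{equation}\label{delta}
\delta=\inf\Big\{\int\ell\,d\tau\ \Big|\ \text{controlled paths from }\{\psi=0\}\text{ to }\{\psi=\pi\}\Big\}.
\end{equation}
This number is finite. Indeed, for the constant control $(\kappa,0)$ the mean speed of $\theta$ is $\sqrt{2(\kappa-\E)}$, while that of $\ph$ is at most $\sqrt{2|\E|}$.

\subsection{Free-fall brake orbits}
The following result contains Theorem \ref{thm:all}(iii). Indeed, the points with $\theta,\ph\in\frac\pi2+\pi\Z$ are rest points, and the zeros of $\eta$ and $\xi$ are the crossings of the positive and of the negative $y$-axis.

\begin{prop}\label{prop:brake}
For every large $n$ there is a collision-free arc of orbit $z_n:[0,T_n]\to\tM$ along which $(\theta,\ph)$ goes from $(\frac\pi2,\frac\pi2)$ to $(\frac\pi2+(n+1)\pi,\frac\pi2+n\pi)$. Moreover $T_n\to\infty$ and
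\begin{equation}\label{bound}
\limsup_{n\to\infty}\int_0^{T_n}\ell\,d\tau\le\delta .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: minimisation.} We minimise the cost, with free final time, among the controlled paths which start at $(\frac\pi2,\frac\pi2)$ and end in the quadrant
\[
\theta\ge\frac\pi2+(n+1)\pi,\qquad\ph\ge\frac\pi2+n\pi .
\]
Take any path competing in \eqref{delta}. After a translation by a multiple of $(\pi,\pi)$, and for large $n$, we can prolong it along $\gamma_0$ and $\gamma_1$ so that it joins $(\frac\pi2,\frac\pi2)$ to the corner of the quadrant. This does not change $\int\ell$.

The cost bounds the duration, the system \eqref{control} is affine in the control, and $G$ is convex. Hence a minimiser exists, by weak-$*$ compactness of the controls. Its duration $T_n$ tends to infinity, because the angular speeds are bounded. The cost equals $\int\ell\,d\tau+\int I_0\,d\theta+\int I_0\,d\ph$, and the last two terms are smallest when the path ends at the corner. This proves \eqref{bound}.

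\emph{Step 2: the minimiser is an orbit.} We apply Pontryagin's maximum principle for free final time \cite[Ch.~22]{Cl}. It gives $\lambda\in\{0,1\}$ and absolutely continuous functions $I,J$, with $(\lambda,I,J)\ne0$, such that
\[
P=I\big(\cos^2\theta+2(\alpha-\E)\sin^2\theta\big)+J\big(\cos^2\ph+2(\beta-\E)\sin^2\ph\big)-\lambda(G+2\mu)
\]
has the following properties:
\begin{itemize}
\item $I'=-P_\theta$ and $J'=-P_\ph$;
\item the control maximises $P$ almost everywhere, and the maximum value is identically $0$;
\item $I(T_n),J(T_n)\ge0$, and each of them vanishes if the corresponding final inequality is strict.
\end{itemize}
The equations for $I$ and $J$ are linear and homogeneous, so each of these functions is either positive or identically zero. If $\lambda=0$, the control $(\kappa,\kappa)$ would give $P>0$. Hence $\lambda=1$.

Put $u=2I\sin^2\theta$ and $v=2J\sin^2\ph$. The condition $\max P=0$ becomes
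\begin{equation}\label{Pmax}
I\cos^2\theta+J\cos^2\ph+\widehat U(u,v)-\E(u+v)=2\mu,\qquad \widehat U(u,v)=\max_{[0,\kappa]^2}(\alpha u+\beta v-G).
\end{equation}
The function $\widehat U$ is convex, and it equals $U$ on $\T$ by the choice of $\kappa$. So $\widehat U-\E(u+v)$ vanishes at the origin and, by \eqref{hill}, exceeds $2\mu$ on the side $u+v=2\rho$ of $\T$. By convexity it exceeds $2\mu$ also beyond that side, and \eqref{Pmax} forces $u+v<2\rho$.

The maximum condition now reads $\alpha u+\beta v-G(\alpha,\beta)=U(u,v)$, that is, $(u,v)$ is the maximum point in \eqref{G}. Therefore $\alpha=U_u(u,v)$ where $u>0$, and $\beta=U_v(u,v)$ where $v>0$. Let $\xi=\sqrt{2I}\sin\theta$. The equations for $\theta$ and $I$ give
\[
\xi'=\sqrt{2I}\cos\theta,\qquad\xi''=-2(\alpha-\E)\xi=-2(U_u-\E)\xi ,
\]
and the same holds for $\eta=\sqrt{2J}\sin\ph$. Thus $(\xi,\eta)$ solves \eqref{eq}, and $K=2\mu$ by \eqref{Pmax}.

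\emph{Step 3: the endpoint.} If $I$ or $J$ vanished identically, this solution would be a periodic orbit on the minor axis. There $|u-v|$ is bounded away from zero for a fixed fraction of the time. For large $n$ this contradicts Lemma \ref{lem:cal}(i) and \eqref{bound}. Hence $I,J>0$, and the path ends at the corner.

\emph{Step 4: absence of collisions.} At a collision we would have $\psi\in\pi\Z$ and $\pi\le\ph\le n\pi$. If $\psi\le0$ there, then $\psi=0$ and $\ph\ge\pi$ at that time or later, and the preceding part of the path can be replaced by an arc of $\gamma_0$. If $\psi\ge\pi$, then $\psi=\pi$ and $\ph\le n\pi$ at that time or earlier, and the remaining part can be replaced by an arc of $\gamma_1$. By minimality $\ell=0$ on the replaced part. So $y$ vanishes on an interval and the orbit is $\gamma_0$, which is absurd.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{prop:limit}
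There are finitely many orbits $z^1,\dots,z^m$ in $\tM$, different from all the $\gamma_k$ and asymptotic to one of them in each direction of time, whose slips $k_i$ satisfy
\[
\sum_{i=1}^mk_i=2,\qquad\text{and such that}\qquad\sum_{i=1}^m\int_{z^i}\ell\,d\tau\le2\delta .
\]
\end{prop}

\begin{proof}
Let $\mathcal N\subset M$ be an open neighbourhood of $\gamma_+\cup\gamma_-$. By compactness there is $\eps>0$ such that, on every arc of duration $2$ with midpoint outside $\mathcal N$, one has $|y|\ge\eps$ for a time at least $\eps$. By Lemma \ref{lem:cal}, every such arc in $M^\circ$ satisfies
\begin{equation}\label{cN}
\int\ell\,d\tau\ge c(\mathcal N)>0 .
\end{equation}
In particular an orbit with $\int_\R\ell<\infty$ is asymptotic to $\gamma_+\cup\gamma_-$ in both directions. Now fix $\mathcal N$ so small that its closure lies in $M^\circ$ and $\operatorname{dist}(\psi,\pi\Z)<\pi/4$ on it.

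The orbit $z_n$ is symmetric in time about both rest points. So it is $2T_n$-periodic in $M$, it satisfies $\psi(\tau+2T_n)=\psi(\tau)+2\pi$, and $\int\ell\le2\delta+o(1)$ over a period. By \eqref{cN}, the times in $\R/2T_n\Z$ at which $z_n\notin\mathcal N$ are covered by a bounded number of intervals of length $4$. Along a subsequence they form $m$ clusters of bounded diameter, separated by gaps whose lengths tend to infinity. In each gap $\psi$ stays close to one multiple of $\pi$. We may assume that this multiple increases by $k_i\pi$ across the $i$-th cluster, with $k_i$ independent of $n$. Then $\sum k_i=2$.

Shift a time of the $i$-th cluster to $0$ and pass to the limit in $M$ along a further subsequence. The limit orbit $z^i$ is outside $\mathcal N$ at time $0$, and lies in the closure of $\mathcal N$ for large $|\tau|$. Fatou's lemma gives the bound on the excesses. Hence $z^i$ is doubly asymptotic, and its slip is $k_i$.
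\end{proof}

\section{Splitting of the separatrices}\label{sec:split}

By Proposition \ref{prop:hyp}, each $\gamma_k$ has analytic invariant manifolds $\W^u_k$ and $\W^s_k$ in $\tM$, whose compact parts depend analytically on $(\E,\mu)$. Each of them is divided by $\gamma_k$ into two \emph{branches}, which are injectively immersed surfaces. The two branches of $\W_0^u$ correspond under the exchange $(\theta,I)\leftrightarrow(\ph,J)$.

The orbits on a branch form a line. We parametrise it analytically by $\sigma\in\R$, in such a way that the translation by $-(\pi,\pi)$ acts as $\sigma\mapsto\sigma+1$. On a branch of $\W^u_0$, the orbits with $\sigma\to-\infty$ remain arbitrarily close to $\gamma_0$ up to arbitrarily large values of $\ph$.

\subsection{A symmetric heteroclinic orbit}
The section $\Sigma=\{\ph=0\}\subset\tM$ is transverse to the flow and has $(\theta,I)$ as coordinates. On it $\Rev$ acts as the reflection in the line $\theta=\pi/2$.

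\begin{lemma}\label{lem:cross}
The set $\W_0^u\cap\Sigma$ contains a regular analytic arc $\Gamma$ which passes, at a point $p$, from one side of the line $\theta=\pi/2$ to the other. The arc $\Rev\Gamma$ lies in $\W^s_1$. Either $\Gamma$ and $\Rev\Gamma$ coincide near $p$, or $p$ is an isolated intersection at which $\Gamma$ passes from one side of $\Rev\Gamma$ to the other.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:limit}, a branch of $\W^u_0$ contains an orbit $\sigma_0$ with slip $k\ge1$. Every orbit $\sigma$ of this branch comes from the region $\{\theta<\pi,\ \ph<0\}$. Let $\Theta(\sigma)$ be the value of $\theta$ at its exit point. By Lemma \ref{lem:exit} the function $\Theta$ is continuous. Where $\Theta<\pi$, the exit point lies on $\Sigma$ and describes a regular analytic arc.

As $\sigma\to-\infty$ we have $\Theta(\sigma)\to0$. As the integer $N$ tends to $+\infty$, the exit point of the orbit $\sigma_0+N$ tends to that of $\gamma_k$, so $\Theta(\sigma_0+N)\to\pi$. Thus $\sigma_*=\inf\{\sigma\mid\Theta(\sigma)>\pi/2\}$ is finite, and by analyticity it is an isolated zero at which $\Theta-\pi/2$ changes sign. This gives $\Gamma$, and $\Rev\Gamma\subset\W_1^s$ by reversibility.

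If $\Gamma$ is transverse to the line, write it as $I=g(\theta-\pi/2)$. The difference $g(s)-g(-s)$ between the two arcs is odd and analytic, so it either vanishes identically or changes sign at an isolated zero. If $\Gamma$ is tangent to the line, the two arcs are $\theta-\pi/2=\pm g(I)$, where $g$ changes sign at an isolated zero.
\end{proof}

The orbit through $p$ goes from $\gamma_+$ to $\gamma_-$, and its mirror image goes back. This proves Theorem \ref{thm:all}(ii).

\subsection{Dependence on the parameters}
Let $Z\subset\Lambda$ be the set of parameters for which a branch of $\W^u_0$ and a branch of $\W^s_1$ coincide as immersed surfaces. For such parameters the other branch of $\W_0^u$ is, by symmetry, a branch of $\W^s_{-1}$. So $\W_0^u$ and $\W_1^s$ have the same germ at each of their intersections. The converse needs only one intersection.

\begin{lemma}\label{lem:global}
If $\W^u_0$ and $\W^s_1$ have the same germ at one point, then $(\E,\mu)\in Z$.
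\end{lemma}

\begin{proof}
Consider the two branches through that point. Let $O\subset\R$ be the set of orbits of the unstable branch along which the germs of the two branches coincide. It is open, nonempty and invariant under $\sigma\mapsto\sigma\pm1$. For $\sigma\in O$, let $h(\sigma)$ be the parameter of the same orbit on the stable branch. The map $h$ is continuous and injective, and $h(\sigma+1)=h(\sigma)+1$. It is enough to show that $O=\R$.

Otherwise $O$ has a component $(\sigma_0,\sigma_1)$ of length at most $1$. Its image under $h$ contains no two points at distance $1$, and so is a bounded interval. Being monotone, $h$ has a finite limit $h_1$ at $\sigma_1$.

Choose $N$ so large that the stable orbits with parameter in the closure of this image cross $\{\ph=N\pi\}$ close to $\gamma_1$. These crossings are their exit points from $\{\theta<(N+2)\pi,\ \ph<N\pi\}$, and they form a regular analytic arc. By Lemma \ref{lem:exit} the exit points of the unstable orbits depend continuously on $\sigma\in\R$. Hence the unstable orbit $\sigma_1$ is the stable orbit $h_1$. Near its exit point, the two branches cut $\{\ph=N\pi\}$ along regular analytic arcs which share a half-arc. Their germs then coincide, and $\sigma_1\in O$, a contradiction.
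\end{proof}

\begin{prop}\label{prop:Z}
Near every point of $\Lambda$, the set $Z$ is the common zero set of a family of real-analytic functions. The system is chaotic at every point of $\Lambda\setminus Z$.
\end{prop}

\begin{proof}
Fix a point of $\Lambda$ and take $\Gamma$ and $p$ from Lemma \ref{lem:cross}. Choose linear coordinates on $\Sigma$ in which both $\Gamma$ and $\Rev\Gamma$ are graphs near $p$. For nearby parameters their continuations are the graphs of analytic functions $g^\pm(s;\E,\mu)$ over a fixed interval. These graphs still meet, because the first one still crosses the line $\theta=\pi/2$. By Lemma \ref{lem:global} and the remark preceding it, $(\E,\mu)\in Z$ if and only if $g^+(s;\E,\mu)=g^-(s;\E,\mu)$ for every $s$.

Outside $Z$ the second alternative of Lemma \ref{lem:cross} holds. Projecting to $\overline M$, we obtain a topological crossing of the invariant manifolds of $\bar\gamma$, and Proposition \ref{prop:app} applies.
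\end{proof}

\subsection{Asymptotic behaviour for small masses}

\begin{prop}\label{prop:small}
Let $0<\E<W(\rho,0)$ for some $\rho<R$. Then $(\E,\mu)\notin Z$ for all sufficiently small $\mu>0$.
\end{prop}

\begin{proof}
For small $\mu$ we can keep $\rho$, $\kappa$ and $G$ fixed. Define $X,Y>0$ by $W(X,0)=W(0,Y)=\E$, and set
\[
A_0=2\int_0^X\sqrt{2(\E-W(x,0))}\,dx,\qquad B_0=2\int_0^Y\sqrt{2(\E-W(0,y))}\,dy .
\]
By \eqref{mono}, $B_0<A_0$. Let $B(\mu)$ be the value of $\int|\dot z|^2dt$ between two collisions on the minor axis. By dominated convergence, $A(\mu)\to A_0$ and $B(\mu)\to B_0$ as $\mu\to0$.

Suppose that $(\E,\mu_j)\in Z$ with $\mu_j\to0$, and let $\delta_j$ be the corresponding values of \eqref{delta}. We shall show that all the heteroclinic orbits have small excess, and then find one whose excess is large.

\emph{Step 1: every orbit of $\W^u_0$ has $\int_\R\ell\le\delta_j$.} The form $d\vartheta$ is the symplectic form, so it vanishes on every invariant surface of the energy level. Apply Stokes' theorem to the strip between two orbits of a doubled branch, cut by the sections $\{\ph=\pm N\pi\}$. The lengths of the two cuts tend to zero as $N\to\infty$. By Lemma \ref{lem:cal}(ii), $\int\ell\,d\tau$ therefore takes the same value on all the orbits of the branch, and by symmetry on those of the other branch. Up to translations, the orbits of Proposition \ref{prop:limit} lie on these branches. Their slips are $\pm1$, so $m\ge2$, and the common value is at most $\delta_j$.

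\emph{Step 2: $\limsup\delta_j\le B_0-A_0/2$.} We build a controlled path starting at $(0,0)$, with $\beta\equiv0$. Then $\ph$ increases and remains below $\theta_*=\operatorname{arccot}\sqrt{2\E}$.

First take $\alpha=U_u(\xi^2,0)$, where $(\xi,0)$ is the orbit on the minor axis between two collisions. The angle $\theta$ goes from $0$ to $\pi$. Since $U_v\ge0$, the maximum point in \eqref{G} is $(\xi^2,0)$. As in Lemma \ref{lem:cal}(ii), the cost of this part is $\int I\,d\theta=B(\mu)$.

Next take $\alpha=\eps$, a small constant. While $\theta-\pi\in[0,\theta_*]$ we have $\theta'\ge c\,(\theta_*+\pi-\theta+\eps)$, with $c>0$ depending only on $\E$. So $\theta-\pi$ reaches $\theta_*$ in a time $O(|\log\eps|)$, and before that it meets $\ph$. We stop there, on the line $\psi=\pi$. Since $G(\eps,0)\le2\rho\eps$, and since $\int I_0\,d\theta+\int I_0\,d\ph\ge A(\mu)/2$ along the whole path,
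\[
\delta\le B(\mu)-\frac{A(\mu)}2+O\big((\eps+\mu)|\log\eps|\big).
\]
Let $\mu\to0$ and then $\eps\to0$.

\emph{Step 3: an orbit close to the major axis.} On the branch going from $\gamma_0$ to $\gamma_1$, let $x_{\max}(\sigma)$ be the largest value of $x$ while $(\theta,\ph)\in[0,\pi]^2$, or $0$ if the orbit misses this square. Inside the square $x>0$, and on its boundary $x=0$. So $x_{\max}$ is continuous, by Lemma \ref{lem:exit}. As $\sigma\to-\infty$ it tends to the amplitude of $\gamma_+$, which exceeds $X$. As $\sigma\to+\infty$ it tends to $0$, because $\gamma_1$ only touches the square at a corner.

Fix $X'\in(0,X)$. For each $j$ we can thus choose an orbit of $\W_0^u$ with $x=X'$ and $\dot x=0$ at the physical time $t=0$. Along a subsequence, these initial data converge to those of a solution $\hat z=(\hat x,\hat y)$ of $\ddot z=-\nabla W(z)$, with
\[
\hat x(0)=X',\qquad\dot{\hat x}(0)=0,\qquad\tfrac12\dot{\hat y}(0)^2+W(X',\hat y(0))=\E .
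\]
The orbits converge to $\hat z$ in $C^1$ on every compact interval containing $0$ on which $\hat z\ne0$. By \eqref{mono}, the pair $(\hat y(0),\dot{\hat y}(0))$ is nonzero and tends to $0$ as $X'\to X$. So $\hat z$ tends to the axial solution $(x_*,0)$ with $x_*(0)=X$. Let $t_*$ be the first positive zero of $x_*$. For $X'$ close to $X$, the function $\hat x$ has consecutive simple zeros $t_{-3},t_{-1},t_1,t_3$, with $t_i$ close to $i\,t_*$.

We claim that, for $X'$ close to $X$, the values $\hat y(t_{-1})$ and $\hat y(t_1)$ are not both zero. The function $\hat y$ solves the linear equation $\ddot y=-(\partial_yW/y)\,y$. If the claim failed, normalising and letting $X'\to X$ we would find a nontrivial solution of
\[
\ddot w+W_{yy}(x_*,0)\,w=0,\qquad w(\pm t_*)=0 .
\]
On the positive $x$-axis, $xW_{yy}=W_x+V_{yy}$ and $V_{rr}=2W_x+xW_{xx}$. Hence \eqref{flat} gives
\[
\frac{W_x}{x}<W_{yy}<W_{xx}+3\frac{W_x}{x}.
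\]
The function $x_*$ solves the linear equation with the left-hand coefficient, and $x_*\dot x_*$ solves the one with the right-hand coefficient. By Sturm's comparison theorem $w$ has a zero in $(-t_*,t_*)$, and then $x_*\dot x_*$ has at least two. But in this interval $x_*\dot x_*$ vanishes only at $0$. The claim is proved.

\emph{Step 4: the excess of this orbit.} Assume that $\hat y(t_1)\neq0$; in the other case one argues in the same way between $t_{-3}$ and $t_1$. On $[t_{-1}+\eps,t_3-\eps]$ the solution $\hat z$ avoids the origin. For large $j$ our orbit crosses the $y$-axis exactly once in this interval, without collision. So one of the angles passes exactly one multiple of $\pi$, and the other passes none. It follows that $\int I_0\,d\theta+\int I_0\,d\ph\le\frac32A(\mu_j)$ on this arc. By Step 1, Lemma \ref{lem:cal} and \eqref{action},
\[
\limsup_{j\to\infty}\delta_j\ge\int_{t_{-1}+\eps}^{t_3-\eps}|\dot{\hat z}|^2dt-\Big[\hat z\cdot\dot{\hat z}\Big]_{t_{-1}+\eps}^{t_3-\eps}-\frac32A_0 .
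\]
Let $\eps\to0$ and then $X'\to X$. The integral tends to $2A_0$ and the boundary term to $0$. Thus $\limsup\delta_j\ge A_0/2$, and Step 2 gives $A_0\le B_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:Z}, $Z$ is a closed analytic subset of $\Lambda$, and the system is chaotic outside it. By Proposition \ref{prop:small}, $Z\ne\Lambda$. Since $\Lambda$ is connected, the identity principle shows that $Z$ has empty interior. It is then locally contained in the zero set of a nonzero analytic function, and has measure zero.

For fixed $\E>0$, the set $\{\mu\mid(\E,\mu)\in Z\}$ is an analytic subset of $(0,\mu_\E)$ which contains no small $\mu$. It therefore has no accumulation point in $[0,\mu_\E)$.
\end{proof}

\section{A direct investigation: harmonic and logarithmic galaxies}\label{sec:ex}

In both cases $x\,\partial_xW\ge0$ and $\Lambda=\R\times(0,\infty)$.

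\begin{proof}[Proof of Corollary \ref{cor:harm}]
With $\Delta=\omega_2^2-\omega_1^2$ we have $V=\frac12(\omega_1^2r^3+\Delta ry^2)$, so that
\[
V_{rr}=3\omega_1^2r,\qquad V_{yy}=\Delta r,\qquad V_{ry}=\Delta y .
\]
Thus \eqref{flat} holds exactly when $0<\Delta<3\omega_1^2$, that is, when $\omega_1<\omega_2<2\omega_1$.

The dilation $z\mapsto cz$ conjugates the flows with parameters $(\E,\mu)$ and $(c^2\E,c^3\mu)$. Hence $Z=\{\E\mu^{-2/3}\in Z_1\}$ for an analytic subset $Z_1\subset\R$. By Proposition \ref{prop:small}, $Z_1$ is bounded above. So it has no accumulation point in $\R$, and $Z_1\cap[0,\infty)$ is finite. Both statements follow.
\end{proof}

Adding terms of order four or more to $W$ changes the second derivatives of $V$ by $O(r^3)$. Hence \emph{every} analytic potential, even in $x$ and $y$, whose frequencies at the centre satisfy $\omega_1<\omega_2<2\omega_1$ is moderately flattened in some disc.

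\begin{proof}[Proof of Corollary \ref{cor:log}]
Put $e=q^{-2}-1\in(0,1]$, $D=1+r^2+ey^2$, $a=r^2/D$ and $b=ey^2/D$. For $|y|<r$ we have $0\le b<\min(a,1-a)$. From $V=\frac r2\log D$ we compute
\[
V_{rr}=\frac rD(3-2a),\qquad V_{yy}=\frac{er}D(1-2b),\qquad V_{ry}=\frac{ey}D(1-2a).
\]
Therefore $V_{rr}>r/D\ge V_{yy}$, and
\[
V_{rr}V_{yy}-V_{ry}^2=\frac eD\big(a(3-2a)-b(1+2a)\big).
\]
If $a\le1/2$, the bracket exceeds $a(2-4a)\ge0$, because $b<a$. If $a\ge1/2$, it exceeds $2a-1\ge0$, because $b<1-a$. So \eqref{flat} holds, and Theorem \ref{thm:main} applies with $\mu_\E=\infty$.
\end{proof}

\appendix
\section{From a topological crossing to symbolic dynamics}\label{app}

That a topological crossing produces positive entropy is a theorem of Burns and Weiss \cite{BW}. We include the short argument, in order to obtain also the absence of collisions and of first integrals. As in \cite{BDT}, collisions are removed by discarding the symmetric words.

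\begin{prop}\label{prop:app}
Suppose that, on a section of $\overline M$, an arc of the unstable manifold of $\bar\gamma$ passes from one side of an arc of its stable manifold to the other, at an isolated intersection not lying on $\bar\gamma$. Then the system is chaotic.
\end{prop}

\begin{proof}
Take a small section through a non-collision point of $\bar\gamma$. In Hartman--Grobman coordinates on $(-1,1)^2$, the first return map is $F_0(a,b)=(\nu a,b/\nu)$, with $\nu>1$. The flow along the homoclinic orbit defines a homeomorphism $F_1$ from a neighbourhood of a point $(a_0,0)$ to a neighbourhood of a point $(0,b_0)$, and we may assume $a_0>0$. By hypothesis there is a small rectangle
\[
S=[a_0-\eps,a_0+\eps]\times[-\eps',\eps'],\qquad\nu(a_0-\eps)>a_0+\eps,
\]
whose vertical sides are sent by $F_1$ to opposite sides of $\{a=0\}$. The sets $S_n=\{p\in S\mid F_0^nF_1(p)\in S\}$ are compact and disjoint.

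Call a path in $S$ \emph{horizontal} if it joins the vertical sides. On its image under $F_1$, the coordinate $a$ takes all the values in a fixed neighbourhood of $0$. So there is $n_0$ such that, for $n\ge n_0$, every horizontal path has a subpath in $S_n$ which $F_0^nF_1$ maps to a horizontal path. By induction and compactness, every sequence $(m_i)_{i\in\Z}$ of integers $m_i\ge n_0$ is the itinerary of an orbit which visits $S_{m_i}$ at successive times $\tau_i$.

\emph{Entropy.} Fix $n_0\le n_1<n_2<n_3<n_4$. Consider the orbits whose itinerary is a concatenation of the words $(n_1,n_2,n_3)$ and $(n_1,n_2,n_4)$. They form a compact invariant set. Its return times are bounded, and its return map factors onto a subshift of entropy $\frac13\log2$. So the flow has positive entropy on it.

\emph{Collisions.} There are $c,C>0$, independent of the itinerary, such that
\[
m_i/C\le\tau_{i+1}-\tau_i\le Cm_i
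\]
and the set $\{\tau\mid|y(\tau)|\ge c\}$ is within Hausdorff distance $C$ of $\{\tau_i\}$. Indeed $S$ is disjoint from $\bar\gamma$, while far from the times $\tau_i$ the orbit is close to $\bar\gamma$. If the orbit has a collision, $y$ is even about the collision time. Taking $n_1$ and the ratios $n_{j+1}/n_j$ large, we deduce that the itinerary is invariant under a reflection of $\Z$. This is impossible, since $n_1$ is always followed, and never preceded, by $n_2$.

The compact set is thus free of collisions. Its lift to $M$ and the projection of the latter to the level $H=\E$ have positive entropy as well, because the maps involved are finite coverings and the change of time is bounded above and below.

\emph{First integrals.} Let $\Phi$ be an analytic first integral on the level $H=\E$, and lift $\Phi$ and $S$ to $M$. On the stable manifolds of $\gamma_+$ and $\gamma_-$, the function $\Phi$ takes at most two values. Every horizontal path meets these manifolds, and therefore does so in each $S_n$ with $n\ge n_0$. So on every compact analytic horizontal arc $\Phi$ takes one of the two values infinitely often, and is equal to it. Such arcs fill an open subset of the section. Hence $\Phi$ is constant on an open subset of the level, which is connected.
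\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem{BBDT} S. Baranzini, V. L. Barutello, I. De Blasi and S. Terracini, \emph{On the Birkhoff conjecture for Kepler billiards}, arXiv:2507.08446.

\bibitem{BDT} V. L. Barutello, I. De Blasi and S. Terracini, \emph{Chaotic dynamics in refraction galactic billiards}, Nonlinearity 36 (2023); arXiv:2212.01150.

\bibitem{BT} J. Binney and S. Tremaine, \emph{Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.

\bibitem{BM} S. V. Bolotin and R. S. MacKay, \emph{Periodic and chaotic trajectories of the second species for the $n$-centre problem}, Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem{BW} K. Burns and H. Weiss, \emph{A geometric criterion for positive topological entropy}, Comm. Math. Phys. 172 (1995), 95--118.

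\bibitem{Cl} F. Clarke, \emph{Functional Analysis, Calculus of Variations and Optimal Control}, Springer, 2013.

\bibitem{DeB} I. De Blasi, \emph{Analytical methods in Celestial Mechanics: satellites' stability and galactic billiards}, arXiv:2402.00796.

\bibitem{DT1} I. De Blasi and S. Terracini, \emph{Refraction periodic trajectories in central mass galaxies}, Nonlinear Anal. 218 (2022); arXiv:2105.02108.

\bibitem{DT2} I. De Blasi and S. Terracini, \emph{On some refraction billiards}, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2108.11159.

\bibitem{DEK} N. Delis, C. Efthymiopoulos and C. Kalapotharakos, \emph{Effective power-law dependence of Lyapunov exponents on the central mass in galaxies}, Mon. Not. R. Astron. Soc. 448 (2015), 2448--2468.

\bibitem{FS} C. Fierobe and A. Sorrentino, \emph{On the existence of periodic invariant curves for analytic families of twist maps and billiards}, arXiv:2407.17090.

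\bibitem{GL} K. Ganesan and M. Lakshmanan, \emph{Dynamics of atomic hydrogen in a generalized van der Waals potential}, Phys. Rev. A 42 (1990), 3940.

\bibitem{GB} O. E. Gerhard and J. Binney, \emph{Triaxial galaxies containing massive black holes or central density cusps}, Mon. Not. R. Astron. Soc. 216 (1985), 467--502.

\bibitem{GLV} J. L. G. Guirao, J. Llibre and J. A. Vera, \emph{Generalized van der Waals Hamiltonian: periodic orbits and $C^1$ nonintegrability}, Phys. Rev. E 85 (2012), 036603.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem{MR} J. J. Morales Ruiz, \emph{Differential Galois Theory and Non-Integrability of Hamiltonian Systems}, Birkh\"auser, 1999.

\bibitem{Ne} Z. Nehari, \emph{Characteristic values associated with a class of nonlinear second-order differential equations}, Acta Math. 105 (1961), 141--175.

\bibitem{PT} J. Paradela and S. Terracini, \emph{Oscillatory motions in the restricted 3-body problem: a functional analytic approach}, arXiv:2212.05684.

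\bibitem{ST} S. Sridhar and J. Touma, \emph{Cusps without chaos}, Mon. Not. R. Astron. Soc. 287 (1997); arXiv:astro-ph/9612067.

\bibitem{Xia} Z. Xia, \emph{Melnikov method and transversal homoclinic points in the restricted three-body problem}, J. Differential Equations 96 (1992), 170--184.

\end{thebibliography}

\end{document}
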